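\documentclass[onecolumn,amsmath,amssymb,notitlepage]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\OO}{\hat{\mathcal{O}}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Exact Area and Volume Operators of Loop Quantum Gravity on Noncommutative Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area operator of loop quantum gravity on Moyal space is determined without an expansion in the noncommutativity parameter $\theta$. The main result is a rigidity theorem. Consider an observable of the triad, defined on the states of finitely many holonomy strands, which is invariant under star gauge transformations, is nonnegative, and has additive expectation values for distant configurations. For every $\theta\neq0$ such an observable only counts strands. The ordering ambiguity of the commutative theory therefore disappears. Up to one normalization, a puncture of spin $j$ has the area $8\pi\beta G\,j$, the spectrum $\sqrt{j(j+1)}$ is excluded, and every volume operator with these properties vanishes. The area density is also unique. For a disc its spectrum is obtained in closed form, with corrections that are smaller than any power of $\theta$. Finally, a Hilbert space of solutions of the star Gauss constraint is constructed as the limit of a matrix regularization. It is a Fock space of loops, on which the gauge invariant area operators are diagonalized.
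\end{abstract}

\maketitle

\section{Introduction}

The discreteness of area and volume is the best known prediction of loop quantum gravity \cite{RS,ALarea,ALvol}. The eigenvalues, however, depend on a choice of operator ordering. The usual choice gives a puncture of spin $j$ an area proportional to $\sqrt{j(j+1)}$. Equally spaced spectra, which are suggested by black hole physics \cite{BM}, follow from other choices and other representations \cite{Krasnov,APS,BLV,Wieland}. Gauge invariance, positivity and locality do not decide between the orderings, since any nonnegative function of $j$ vanishing at $j=0$ is compatible with them.

Noncommuting coordinates provide another route to a quantum structure of space \cite{Snyder,DN}. Classical gravity on such spaces has been formulated in several ways, see \cite{Chamseddine,GORS,Aschieri} for example, and the algebra of hypersurface deformations has been studied in \cite{BBBR}. Operators for the coordinate area of the Moyal plane, without a gravitational field, have been given in \cite{RSV,AGM}. In \cite{DFMS} an area operator has been defined for a matrix deformation of the corner symmetry algebra of metric gravity.

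The loop quantum gravity area operator on Moyal space was considered by Kober \cite{Kober}, to first order in $\theta$. The result found there is the usual operator with an additional term proportional to $\theta^{mn}\partial_m\partial_nA_a^j$. This term vanishes, because $\theta^{mn}$ is antisymmetric. The effect of noncommutativity on the quantum geometry thus appears to have remained undetermined.

In the present paper this effect is determined exactly, for the theory with star gauge symmetry. A star gauge transformation can move holonomy strands from one place to another, and so it relates a puncture of spin $j$ to $2j$ distant punctures of spin $1/2$. This fact alone does not fix the spectrum: it will be seen that every commutative spectrum has one invariant and additive extension. The decisive step is the proof that this extension has negative eigenvalues unless the spectrum is linear in $j$.

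Sections II to IV describe the classical variables and their quantization. In section V all invariant additive observables are classified, and in section VI the rigidity theorem is proved. The area and volume operators follow in section VII. In section VIII the Gauss constraint is solved. All considerations are kinematical.

\section{The Moyal Space in Operator Form}

As in \cite{Kober}, time is commutative and the spatial coordinates obey $[\hat x^m,\hat x^n]=i\theta^{mn}$ with constant $\theta^{mn}\neq0$. After a rotation,
\begin{equation}
[\hat x^1,\hat x^2]=i\theta,\qquad\theta>0,
\end{equation}
and $z=x^3$ is central. The planes of constant $z$ will be called leaves, and the index $\alpha=1,2$ refers to directions within them. The Weyl map takes $2\times2$ matrix functions on a leaf to operators on
\begin{equation}
\hh=L^2(\mathbb{R})\otimes\mathbb{C}^2,
\end{equation}
and it takes the full star product to the operator product \cite{DN}. A function and its operator are denoted by the same letter. One has
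\begin{equation}
\int d^2x\ \tr f=2\pi\theta\,\Tr f,\qquad
\partial_\alpha f=i[P_\alpha,f],\qquad P_1=\frac{\hat x^2}{\theta},\quad P_2=-\frac{\hat x^1}{\theta},
\end{equation}
where $\tr$ is the matrix trace and $\Tr$ the trace on $\hh$.

Translations within a leaf are given by $T_b=\exp(-ib^\alpha P_\alpha)$. The coherent states $|y\rangle$ are the translates of the oscillator ground state. They span a dense subspace of $L^2(\mathbb{R})$ and have Gaussian overlaps, so that
\begin{equation}
\lim_{|b|\to\infty}\langle\varphi|T_b\chi\rangle=0\qquad\mbox{for all }\varphi,\chi\in\hh .
\label{weak}
\end{equation}

Let $e_1,e_2,\dots$ be the basis of $\hh$ formed from oscillator states and spin states. Finite matrices in this basis correspond to Gaussians multiplied by polynomials, and they serve as smearing functions. The Hermitian ones generate the group $U(\infty)=\bigcup_NU(N)$.

\section{Ashtekar Variables and the Classical Area}

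The $su(2)$ valued functions are not closed under the star commutator, since for scalar functions $f$ and $g$
\begin{equation}
[f\sigma_i,g\sigma_j]_\ast=\delta_{ij}[f,g]_\ast+i\epsilon_{ijk}\{f,g\}_\ast\,\sigma_k .
\label{closure}
\end{equation}
As is usual in noncommutative gauge theory \cite{DN}, a component along $\sigma_0=1$ is therefore added to the Ashtekar variables \cite{Ashtekar}. With $\mu=0,\dots,3$ they are written as
\begin{equation}
A_a=\frac G2A_a^\mu\sigma_\mu,\qquad E^a=E^a_\mu\sigma_\mu ,
\end{equation}
and a unitary $g(z)$ acts by $A_a\to gA_ag^{-1}-i(\partial_ag)g^{-1}$ and $E^a\to gE^ag^{-1}$.

For a constant covector $n_a$, the flux density and the area density on the leaf $z$, smeared with $f$, are
\begin{equation}
E(n;f)=\pi\theta\,\Tr\left(f\,n_aE^a\right),\qquad
\Ar(n;f)=\pi\theta\,\Tr\left(f\,|n_aE^a|\right),
\label{classical}
\end{equation}
where $|F|$ is the positive star square root of $F\ast F$. For every positive operator $f$,
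\begin{equation}
\Ar(n;f)\geq\pm E(n;f).
\label{dominate}
\end{equation}
The total area $\Ar(n)=\Ar(n;1)=\pi\theta\|n_aE^a\|_1$ is a trace norm. For $n=dz$ it is the area of the leaf. It is gauge invariant and nonnegative. It is also additive for distant configurations,
\begin{equation}
\lim_{|b|\to\infty}\|F+T_bF'T_b^{-1}\|_1=\|F\|_1+\|F'\|_1 .
\label{classadd}
\end{equation}
For operators of finite rank this holds because their ranges become orthogonal by (\ref{weak}), and the general case follows by approximation in trace norm.

The definition has the correct commutative limit. Let $F$ be a Hermitian Schwartz function and let $F_\theta=e^{\theta\Delta/4}F$, with $\Delta$ the Laplacian of the leaf. Then $\langle y|F|y\rangle=F_\theta(y)$, and the operator belonging to $F_\theta$ is $(2\pi\theta)^{-1}\int d^2y\,|y\rangle\langle y|\otimes F(y)$. These two maps preserve positivity and the trace, which gives inequalities of Berezin--Lieb type,
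\begin{equation}
\int d^2x\ \tr|F_\theta(x)|\leq2\pi\theta\|F\|_1,\qquad
2\pi\theta\|F_\theta\|_1\leq\int d^2x\ \tr|F(x)| ,
\end{equation}
with the pointwise modulus under the integrals. For $\theta\leq1$, the trace norm of a Weyl operator multiplied by $\theta$ is bounded by finitely many $L^1$ norms of derivatives of its symbol, see chapter 9 of \cite{DS}. Hence $\theta\|F-F_\theta\|_1=O(\theta)$. For $E_0^a=0$ it follows that
\begin{equation}
\Ar(n)=\int d^2x\sqrt{n_aE^a_i\,n_bE^b_i}+O(\theta).
\end{equation}

For a general surface $\mathcal{S}$, with embedding $x(u)$ and conormal $n_a(u)=\epsilon_{abc}\,\partial_1x^b\,\partial_2x^c$, the area is the integral over $u$ of $\frac12\tr|n_a(u)E^a|$ taken at the point $x(u)$. It is not gauge invariant in general, because translations within the leaves act on the triad as gauge transformations \cite{GHI}. Its integral over these translations is invariant:
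\begin{equation}
\bar\Ar(\mathcal{S})=\int d^2b\ \Ar(\mathcal{S}+b)=\int d^2u\ \Ar\big(n(u)\big)\big|_{z=z(u)} .
\label{integrated}
\end{equation}

\section{Holonomies and Quantization}

Since time is commutative and $\int E\ast\dot A=\int E\dot A$, the symplectic structure is not deformed. The triad is accordingly represented by $\hat E^a_\mu=-8\pi i\beta\,\delta/\delta A^\mu_a$, with Immirzi parameter $\beta>0$ and $\hbar=1$. The modified canonical commutator postulated in \cite{Kober} is not adopted. The abbreviation
\begin{equation}
\kappa=4\pi\beta G
\end{equation}
is used throughout.

The holonomy along a straight edge with tangent $(v^1,v^2,1)$ is the unitary operator on $\hh$ defined by
\begin{equation}
\partial_zD_v(z,z_0)=i\left[A_3(z)+v^\alpha\big(A_\alpha(z)-P_\alpha\big)\right]D_v(z,z_0),\qquad D_v(z_0,z_0)=1 .
\label{holonomy}
\end{equation}
It is $T_{(z-z_0)v}$ times the path ordered star exponential of the connection \cite{IIKK,GHI}, whose series converges if $A_a(z)$ is bounded and norm continuous. It transforms into $g(z)D_v(z,z_0)g(z_0)^{-1}$.

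Consider an edge which leaves the leaf $z$ in the direction $t=\pm(v^1,v^2,1)$. Let the flux be taken infinitesimally close to the leaf, on the side of the edge. Variation of (\ref{holonomy}) gives
\begin{equation}
\hat E(n;f)\,\langle\varphi|D_v(z',z)\chi\rangle=\kappa\,(n\cdot t)\,\langle\varphi|D_v(z',z)f\chi\rangle .
\end{equation}
The flux thus acts on the vector $\chi\in\hh$. On the complex conjugate matrix element it acts on $\bar\chi\in\bar\hh$ by $-\kappa(n\cdot t)f^T$, where $f^T\bar\chi=\overline{f^\dagger\chi}$.

One such factor will be called a strand. Its type is $c=(t,\varepsilon)$, with $\varepsilon=+1$ for $\hh_+=\hh$ and $\varepsilon=-1$ for $\hh_-=\bar\hh$. A list $\cc=(c_1,\dots,c_K)$ of $K$ strands has the state space and the flux operators
\begin{equation}
\TT_\cc=\hh_{\varepsilon_1}\otimes\dots\otimes\hh_{\varepsilon_K},\qquad
\hat E(n;f)=\kappa\sum_p\varepsilon_p\,(n\cdot t_p)\,f_p .
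\label{flux}
\end{equation}
Here $f_p$ is $f$ or $f^T$ acting on the factor $p$, and the sum runs over the strands on the chosen side of the leaf. The gauge group $U(\infty)$ acts on all factors simultaneously.

A puncture of spin $j$ at the point $y$ consists of $2j$ strands of one type, all in the coherent state $|y\rangle$, with a symmetric spin state. For upward strands with $\varepsilon=1$, the matrix elements of $\hat E(dz;f^i\sigma_i)$ between such states are those of $8\pi\beta G\,f^i_\theta(y)J_i$, with $J_i$ the spin matrices. This is the usual flux operator, averaged over a distance of order $\sqrt\theta$.

The area cannot be obtained by inserting star products into the usual operator expression. On such a strand $\hat E^3_i(x)=\kappa\sigma_i\delta^2(\hat x-x)$. The Weyl map in the variable $x$ takes $\delta^2(\hat x-x)$ to $(2\pi\theta)^{-1}$ times the exchange operator on $L^2(\mathbb{R})\otimes L^2(\mathbb{R})$, whose square is one. Therefore
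\begin{equation}
\sqrt{\hat E^3_i\ast\hat E^3_i}=\frac{\sqrt3\,\kappa}{2\pi\theta}
\end{equation}
at every point, and a single strand would give the leaf an infinite area. For this reason no ordering is chosen below. Instead, all operators with the required properties are determined.

The tool for this is the theorem of Kirillov and Olshanski \cite{Kirillov,Olshanski}, see also \cite{Neeb}. It concerns the norm closure of $U(\infty)$, which is the group of unitaries differing from one by a compact operator. The representations $S_\lambda(\hh)\otimes S_{\lambda'}(\bar\hh)$, where $S_\lambda$ denotes the tensors with the symmetry of the Young diagram $\lambda$, are irreducible and pairwise inequivalent. Every continuous unitary representation is a direct sum of them. Two consequences are relevant here.

First, the strand spaces exhaust the representations of the flux through a leaf in which the area is finite. Suppose that the operators $\hat E(dz;f)/\kappa$ generate a unitary representation of $U(\infty)$. Suppose also that there is an invariant self-adjoint area operator which bounds the flux, $|\langle\hat E(dz;f)\rangle|\leq C\|f\|\langle\hat\Ar\rangle$, as the classical area does with $C=1$. On each bounded spectral subspace of $\hat\Ar$, the operator representing $e^{if}$ then differs from one by at most a constant times $\|f\|$. The representation therefore extends continuously to the norm closure, and it is a sum of subrepresentations of the spaces $\TT_\cc$.

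Second, by Schur--Weyl duality, the bounded operators on $\TT_\cc$ which commute with $U(\infty)$ are the linear combinations of the permutations $\tau$ of strands with equal $\varepsilon$. Let
\begin{equation}
\Omega=e_1\otimes e_2\otimes\dots\otimes e_K ,
\end{equation}
with $\bar e_p$ in place of $e_p$ if $\varepsilon_p=-1$. The vectors $\tau\Omega$ are orthonormal. Hence the permutations are linearly independent, and no nonzero invariant operator annihilates $\Omega$. Applied to the projector onto the orthogonal complement of the gauge orbit of $\Omega$, this shows that the orbit spans a dense subspace.

\section{Gauge Invariant Additive Observables}

By a geometric observable is meant a family of self-adjoint operators $\OO_\cc$ on the spaces $\TT_\cc$ which is independent of the labelling of the strands. That is, reordering the list conjugates the operator with the corresponding reordering of the factors. Operators built from the triad have this property. Three conditions are considered.

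\medskip
\noindent(G) \emph{Gauge invariance.} $\OO_\cc$ commutes with $U(\infty)$.

\noindent(A) \emph{Additivity.} For unit vectors $\psi\in\TT_\cc$ and $\psi'\in\TT_{\cc'}$, with $T_b$ translating all strands of $\psi'$,
\begin{equation}
\lim_{|b|\to\infty}\langle\psi\otimes T_b\psi'|\OO_{\cc\cc'}|\psi\otimes T_b\psi'\rangle
=\langle\psi|\OO_\cc|\psi\rangle+\langle\psi'|\OO_{\cc'}|\psi'\rangle .
\label{A}
\end{equation}

\noindent(P) \emph{Positivity.} $\OO_\cc\geq0$.
\medskip

Condition (A) is the counterpart of (\ref{classadd}), and it concerns expectation values only. The usual area and volume operators satisfy the commutative versions of all three conditions.

Condition (G) already follows from invariance under the transformations with $su(2)$ valued generators. By (\ref{closure}) these generate $\bigcup_NSU(N)$. On a given finite tensor, each element of $U(\infty)$ acts like an element of this subgroup, because its determinant can be compensated on an unused basis vector.

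By (G), the spectral projectors of $\OO_\cc$ lie in the finite dimensional algebra of permutations, so that
\begin{equation}
\OO_\cc=\sum_\tau o_\cc(\tau)\,\tau,\qquad
\langle\tau\Omega|\OO_\cc|\tau'\Omega\rangle=o_\cc(\tau\tau'^{-1}).
\label{expansion}
\end{equation}
This is now inserted into (\ref{A}). If a permutation mixes the two groups of strands, its expectation value in a product vector contains a factor of the form (\ref{weak}) and tends to zero. By linearity and density the same holds for all $\psi$ and $\psi'$. The other permutations have the form $\tau\times\tau'$ and commute with the translation. An operator is determined by its expectation values in the vectors $\psi\otimes\psi'$. Hence (A) is equivalent to
\begin{equation}
o_{\cc\cc'}(\tau\times\tau')=o_\cc(\tau)\,\delta_{\tau',1}+\delta_{\tau,1}\,o_{\cc'}(\tau').
\label{split}
\end{equation}

If a permutation has at least two nontrivial cycles, the strands can be split so that both $\tau$ and $\tau'$ are nontrivial, and its coefficient vanishes. If it has exactly one nontrivial cycle $(p_1\dots p_k)$, the fixed strands can be split off. Its coefficient is then a number $m(c_{p_1},\dots,c_{p_k})$, which depends only on the cyclic word of types. The coefficient of the identity is a sum of one-strand values $m(c_p)$. Conversely, such coefficients satisfy (\ref{split}). The general solution of (G) and (A) is thus
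\begin{equation}
\OO_\cc=\sum_pm(c_p)+\sum_{k\geq2}\ \sum_{\mathrm{cycles}\ (p_1\dots p_k)}m(c_{p_1},\dots,c_{p_k})\,(p_1\dots p_k),
\label{general}
\end{equation}
where self-adjointness requires that reversing a word conjugates $m$.

A sum over cycles of length $k$ is what the integral of a star product of $k$ triads becomes, if the terms in which two triads act on the same strand are omitted. Condition (A) therefore admits all normal ordered integrals of star polynomials, and arbitrary infinite series of them.

For strands of a single type there is one coefficient $m_k$ for each length. The cycle sums are then, up to a factor $k$, the normalized characters studied in \cite{IO}. On symmetric tensors, and in particular on a puncture of spin $K/2$, the eigenvalue $s(K)$ is the sum of all coefficients. By binomial inversion,
\begin{equation}
s(K)=\sum_{k=1}^K\binom Kk(k-1)!\,m_k,\qquad
m_k=\frac1{(k-1)!}\sum_{l=1}^k(-1)^{k-l}\binom kl\,s(l).
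\label{inversion}
\end{equation}
Thus every assignment of eigenvalues to the spins $j>0$ extends to exactly one invariant additive observable for strands of one type. At this stage the ordering ambiguity is as large as in the commutative theory.

\section{Positivity and Rigidity}

Now (P) is imposed. A cycle contains finitely many types, all with the same $\varepsilon$, so it suffices to consider a fixed set of $q$ such types. Let $M_k$ be the maximum of $|m(w)|$ over the words $w$ of length $k$ in these types, and let $\mu=\sum_cm(c)\geq0$.

The argument compares two estimates. The first shows that a nonzero coefficient of length $k\geq3$ prevents the $M_k$ from decaying faster than exponentially. The second shows that they do decay faster.

\emph{The lower estimate.} Fix a word $w$ of length $k\geq3$ and take $R$ strands of each type. Let $Y$ be the sum of the cycles $(p_1\dots p_k)$ over all sequences of distinct strands whose types form the word $w$. There are $R^k+O(R^{k-1})$ such sequences. By (\ref{expansion}) and (\ref{general}),
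\begin{equation}
\langle\Omega|\OO|\Omega\rangle=R\mu,\qquad
\langle Y\Omega|\OO|\Omega\rangle=m(w)R^k+O(R^{k-1}).
\end{equation}
The number $\langle Y\Omega|\OO|Y\Omega\rangle$ is a sum of coefficients $o(\tau\tau'^{-1})$ over pairs of sequences, and there are three cases.
\begin{itemize}
\item If the sequences have no strand in common, $\tau\tau'^{-1}$ has two nontrivial cycles and does not contribute.
\item If they have exactly one strand in common, $\tau\tau'^{-1}$ is a cycle of length $2k-1$. There are at most $k^2R^{2k-1}$ such pairs.
\item There are $O(R^{2k-2})$ pairs with at least two common strands. Their coefficients are bounded independently of $R$, unless $\tau=\tau'$. This happens for at most $kR^k$ pairs, each contributing $R\mu$. Since $k\geq3$, one has $k+1\leq2k-2$.
\end{itemize}
Consequently $\langle Y\Omega|\OO|Y\Omega\rangle\leq k^2M_{2k-1}R^{2k-1}+O(R^{2k-2})$. Positivity implies the Schwarz inequality
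\begin{equation}
|\langle Y\Omega|\OO|\Omega\rangle|^2\leq\langle\Omega|\OO|\Omega\rangle\,\langle Y\Omega|\OO|Y\Omega\rangle .
\end{equation}
Division by $R^{2k}$ and the limit $R\to\infty$ give
\begin{equation}
M_k^2\leq\mu\,k^2M_{2k-1},\qquad k\geq3 .
\label{doubling}
\end{equation}

Suppose that $M_k>0$ for some $k\geq3$, so that also $\mu>0$. Put $k_i=2^i(k-1)+1$, which satisfies $k_{i+1}=2k_i-1$. Iteration of (\ref{doubling}) yields
\begin{equation}
2^{-i}\log M_{k_i}\geq\log M_k-\sum_{l=0}^{i-1}2^{-l-1}\log(\mu k_l^2)\geq-C ,
\end{equation}
with a constant $C\geq0$ independent of $i$, because the series converges. Since $k_i\geq2^i$, it follows that $M_{k_i}^{1/k_i}\geq e^{-C}$ for all $i$. This proves the implication
\begin{equation}
\lim_{k\to\infty}M_k^{1/k}=0\quad\Longrightarrow\quad M_k=0\ \mbox{ for all }k\geq3 .
\label{implication}
\end{equation}

\emph{The upper estimate for one type.} The permutations span a faithful copy of the group algebra of the symmetric group $S_K$, and this algebra contains the square root of $\OO$. Therefore $\sum_\tau o(\tau)\tau$ is positive in every unitary representation of $S_K$.

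Consider the permutation representation on the subsets of $r$ strands. The trace of $\tau$ is the number of subsets which it preserves. Summing first over the permutations preserving a given subset and using (\ref{split}), one finds that the trace of $\OO$ is
\begin{equation}
\binom Kr\left[s(r)+s(K-r)\right].
\end{equation}
For $K=2r$, Young's rule \cite{Sagan} states that this representation is the direct sum of the one on subsets of $r-1$ strands and the irreducible representation with two rows of length $r$. The trace on the latter is nonnegative, which means
\begin{equation}
2\binom{2r}{r}s(r)\geq\binom{2r}{r-1}\left[s(r-1)+s(r+1)\right],\qquad r\geq1 .
\end{equation}
The ratio of the binomial coefficients is $(r+1)/r\leq2$, and $s\geq0$. Hence $s(r+1)\leq4s(r)$ and $0\leq s(l)\leq4^lm_1$. By (\ref{inversion}),
\begin{equation}
|m_k|\leq\frac{5^k\,m_1}{(k-1)!}.
\end{equation}
Now (\ref{implication}) gives $m_k=0$ for $k\geq3$. The eigenvalues on symmetric and antisymmetric tensors are then $Km_1\pm\binom K2m_2$. Both are nonnegative for all $K$ only if $m_2=0$. For one type, therefore, $\OO=Km_1$.

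\emph{The upper estimate for several types.} All operators $\OO_\cc$ with $K$ strands of the chosen types act on the same space $\hh_\varepsilon^{\otimes K}$. For a probability distribution $\nu$ on the types, form the average
\begin{equation}
\OO^\nu_K=\sum_\cc\nu_{c_1}\cdots\nu_{c_K}\,\OO_\cc .
\end{equation}
It is positive, and it has the form (\ref{general}) for a single type, with coefficients $m^\nu_k=\sum_w\nu_{w_1}\cdots\nu_{w_k}m(w)$. By the preceding step, $m^\nu_k=0$ for $k\geq2$. Since $m(c,c')=m(c',c)$ and $\nu$ is arbitrary, this gives $M_2=0$.

For the uniform distribution the average equals $K\mu/q$. Every term in it is positive, so $\|\OO_\cc\|\leq q^KK\mu$. Take as the list $\cc$ a word $w$ of length $k$, in which the type $c$ occurs $k_c$ times. There are $\prod_ck_c!\geq k!/q^k$ orderings of these strands whose types form the word $w$, and each cycle arises from at most $k$ of them. Hence
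\begin{equation}
\frac{k!}{k\,q^k}\,|m(w)|^2\leq\sum_\tau|o_w(\tau)|^2=\|\OO_w\Omega\|^2\leq q^{2k}k^2\mu^2 .
\end{equation}
Thus $M_k^2\leq\mu^2k^3q^{3k}/k!$, and (\ref{implication}) gives $M_k=0$ for all $k\geq3$. All cycles have disappeared from (\ref{general}), and the main result is established.

\medskip
\noindent\textbf{Rigidity theorem.} \emph{For every $\theta\neq0$, a geometric observable satisfying} (G), (A) \emph{and} (P) \emph{is a multiple of the identity on each strand space,}
\begin{equation}
\OO_\cc=\sum_{p=1}^Km(c_p),
\label{rigidity}
\end{equation}
\emph{where $m(c)\geq0$ is its value on a single strand of type $c$.}
\medskip

The same conclusion, apart from the sign of $m(c)$, holds if (P) is weakened to $\OO_\cc\geq-CK$ with a constant $C$. This is seen by applying the theorem to $\OO_\cc+CK$.

The conflict between normal ordering and positivity resembles the one known for the energy density in quantum field theory \cite{EGJ}. For one type, (\ref{split}) is the linearization, at the regular character, of the multiplicativity which characterizes the extreme characters of the infinite symmetric group \cite{Thoma}. In the present problem positivity is imposed on the linear term itself.

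\section{Area Operator and Volume Operator}

Only the values on a single strand remain to be fixed. In any unit vector of a strand of type $(t,\varepsilon)$, the expectation value of (\ref{flux}) is the classical flux of the triad
\begin{equation}
E^a=\frac{\kappa\,\varepsilon\,t^a}{\pi\theta}\,|\chi\rangle\langle\chi| ,
\end{equation}
whose classical area is $\kappa|n\cdot t|$ for every $\chi$. The area operator is normalized to this value. For strands on the chosen side of the leaf, (\ref{rigidity}) then gives
\begin{equation}
\hat\Ar(n)=4\pi\beta G\sum_p|n\cdot t_p| .
\label{area}
\end{equation}
In particular, a leaf with punctures of spins $j_1,j_2,\dots$ has the area
\begin{equation}
\hat\Ar(dz)=8\pi\beta G\sum_ij_i .
\label{leaf}
\end{equation}
A different value for spin $1/2$, such as the usual $\sqrt3\,\kappa$, only changes the overall factor.

The usual spectrum corresponds to $s(K)=\kappa\sqrt{K(K+2)}$, which is not linear in $K$. By the remark after the theorem, its unique invariant additive extension (\ref{inversion}) has, for every $C$, an eigenvalue below $-CK$ for some $K$. It cannot be the spectrum of an area on Moyal space, however small $\theta$ is.

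For the volume the conclusion is stronger. On a single strand the three components of the triad are proportional to $t^a$, so $\epsilon_{abc}\hat E^a\hat E^b\hat E^c$ vanishes for every smearing and every ordering. A volume operator must accordingly vanish on a single strand, as those of \cite{RS,ALvol} do. By (\ref{rigidity}), \emph{a volume operator satisfying} (G), (A) \emph{and} (P) \emph{vanishes on all strand spaces}, whatever the number and the directions of the edges.

It remains to determine the area of a part of a leaf. This requires the density $\hat\Ar(n;f)$, a linear map from finite matrices to bounded operators on $\TT_\cc$. It is required to have three properties of the classical density (\ref{classical}). It is gauge covariant, it satisfies (\ref{dominate}), and it sums to the total area. The last condition means that $\sum_i\hat\Ar(n;\Pi_i)$, with $\Pi_i=|e_i\rangle\langle e_i|$, converges weakly to (\ref{area}). The operator
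\begin{equation}
\hat\Ar(n;f)=\kappa\sum_p|n\cdot t_p|\,f_p
\label{density}
\end{equation}
has these properties. To see that it is the only one, let $Z(f)$ be the difference between any solution and (\ref{density}).

The vector $\Omega$ is an eigenvector of $\hat E(n;\Pi_i)$. The eigenvalue has the modulus $\kappa|n\cdot t_i|$ for $i\leq K$ and vanishes for $i>K$. For each $i$, subtract $\pm\hat E(n;\Pi_i)$ from the given solution at $f=\Pi_i$, with the sign for which the subtracted eigenvalue is nonnegative. The resulting operators are positive by (\ref{dominate}), and their expectation values in $\Omega$ sum to zero. Each of them therefore annihilates $\Omega$, which means
\begin{equation}
Z(\Pi_i)\,\Omega=0\qquad\mbox{for all }i .
\label{Zzero}
\end{equation}

By covariance, $\langle\psi'|Z(|\varphi\rangle\langle\chi|)|\psi\rangle$ is a $U(N)$ invariant form on the tensors over $\mathbb{C}^N$, for every $N$. The first fundamental theorem of invariant theory \cite{GW} states that such a form is a linear combination of complete contractions. These are linearly independent for large $N$, so the coefficients do not depend on $N$.

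Let $\psi$ and $\psi'$ lie in the span of the gauge orbit of $\Omega$. Then all contractions within $\psi$ or within $\psi'$ vanish. The terms in which $\varphi$ and $\chi$ are both contracted with the same tensor vanish as well, since they leave a contraction within the other one. In the remaining terms, $\varphi$ and $\chi$ are contracted either with each other or with different tensors. Since the span is dense,
\begin{equation}
Z(f)=X_0\,\Tr f+\sum_pX_pf_p ,
\end{equation}
where $X_0,\dots,X_K$ are linear combinations of permutations. Equation (\ref{Zzero}) gives $X_0\Omega=0$ for $i>K$, and then $X_p\Omega=0$ for $i=p$. Hence all of them vanish, and (\ref{density}) is unique.

The density (\ref{density}) extends by norm continuity to compact $f$. Let $\mathcal{S}$ be a region of a leaf with finite coordinate area. The Weyl operator $1_{\mathcal{S}}(\hat x)$ of its characteristic function is self-adjoint and of Hilbert--Schmidt class. The exact area operator of $\mathcal{S}$ is therefore
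\begin{equation}
\hat\Ar(\mathcal{S})=4\pi\beta G\sum_{p=1}^K1_{\mathcal{S}}(\hat x)_p .
\label{region}
\end{equation}
It has a basis of eigenvectors with the eigenvalues $4\pi\beta G(\lambda_{l_1}+\dots+\lambda_{l_K})$, where $\lambda_l$ are the eigenvalues of $1_{\mathcal{S}}(\hat x)$.

For a disc of radius $\rho$, this one-particle problem has been solved in the theory of Wigner functions \cite{Flandrin,BDW}. The eigenvectors are the oscillator states centred in the disc, and
\begin{equation}
\lambda_l=(-1)^l\int_0^{\rho^2/\theta}du\ e^{-u}L_l(2u),\qquad l=0,1,2,\dots,
\end{equation}
with the Laguerre polynomials $L_l$. In particular, a puncture of spin $j$ at the centre is an eigenstate of (\ref{region}) with the eigenvalue
\begin{equation}
8\pi\beta G\,j\left(1-e^{-\rho^2/\theta}\right).
\label{disc}
\end{equation}
Some of the $\lambda_l$ are negative, because a sharp characteristic function is not a positive element of the star algebra. The same effect occurs in the classical expression (\ref{classical}). It does not contradict (P), which concerns the gauge invariant total area.

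For a general region and a puncture at $y$, the expectation value of (\ref{region}) is
\begin{equation}
8\pi\beta G\,j\int_{\mathcal{S}}\frac{d^2x}{\pi\theta}\,e^{-|x-y|^2/\theta}.
\end{equation}
If $y$ has the distance $d>0$ from the boundary, the integral differs from $1_{\mathcal{S}}(y)$ by at most $e^{-d^2/\theta}$. The corrections to the equally spaced values thus vanish to every order in $\theta$.

\section{Gauss Constraint and Loop Representation}

The strand spaces describe holonomies which are cut open at a leaf. It will now be shown that (\ref{area}) is also realized on a Hilbert space of gauge invariant states.

A graph is specified by finitely many heights $z_0<z_1<\dots$ and finitely many slopes $v$. It has one edge $e$, with tangent $t_e=(v,1)$ and holonomy $D_e=D_v(z_{i+1},z_i)$, for each slope and each interval. Its vertices are the leaves $z_i$, since a gauge transformation consists of one unitary for each leaf. A loop $\gamma$ is a nontrivial oriented closed edge path without backtracking, taken up to cyclic shifts. In space it may end at a different point of the leaf on which it started. The invariants $W_\gamma=\Tr D_\gamma$ are the open Wilson lines of \cite{IIKK,GHI}.

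The unitary group of $\hh$ has no Haar measure, and these traces need a regularization. As in the matrix formulation of noncommutative gauge theory \cite{AMNS}, the space $\hh$ is replaced by $\mathbb{C}^N$. Following \cite{ALmeasure}, the $D_e$ are taken to be independent and Haar distributed in $U(N)$. The scalar product of polynomials in the $W_\gamma$ is defined as the limit $N\to\infty$.

The limit exists by a theorem of Mingo, \'Sniady and Speicher \cite{MSS}, found independently by R\u adulescu \cite{Radulescu}. It states that the traces of nontrivial cyclically reduced words in independent Haar unitaries converge in all joint moments to a centred Gaussian family. In the present notation the covariance is
\begin{equation}
\lim_{N\to\infty}\langle W_\gamma|W_{\gamma'}\rangle_N=r(\gamma)\,\delta_{\gamma\gamma'},
\end{equation}
where $r(\gamma)$ is the number of cyclic shifts which preserve $\gamma$.

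The Wick monomials $\Psi={:}W_{\gamma_1}\cdots W_{\gamma_l}{:}$, ordered with respect to this covariance, therefore form an orthogonal basis. A refinement of the graph preserves the scalar product, because a product of independent Haar unitaries is Haar distributed. The completion of the union over all graphs is the bosonic Fock space $\mathcal{F}$ over the set of loops.

At finite $N$, the functions of $D_e$ decompose by the Peter--Weyl theorem into sectors with highest weights $(l_1,\dots,l_N)$. Such a sector consists of traceless tensors with $\sum_i|l_i|$ strands. Let $\hat K_e$ be the operator with this eigenvalue. The regularized form of (\ref{area}) is
\begin{equation}
\hat\Ar(n)=\kappa\sum_e|n\cdot t_e|\,\hat K_e ,
\label{regularized}
\end{equation}
where the sum runs over the edges with $z_i\leq z<z_{i+1}$.

To find its limit, let $\Psi$ be a Wick monomial whose loops pass each edge $e$ altogether $d_e$ times, in either direction. Let $\mathcal{P}_d$ be the span of the products of Wilson loops which pass each edge at most $d_e$ times. Wick ordering only subtracts terms of lower degree. Hence $\mathcal{P}_d$ is also spanned by the Wick monomials obeying the same bounds, and these form a finite set independent of $N$.

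At finite $N$, the space $\mathcal{P}_d$ is precisely the gauge invariant part of the spectral subspace on which $\hat K_e\leq d_e$ for all $e$. Indeed, this spectral subspace consists of the polynomials of degree at most $d_e$ in the entries of $D_e$ and $\bar D_e$. By the first fundamental theorem, its invariants are combinations of products of traces along closed edge paths. Removing backtracking lowers the degree, and trivial paths contribute factors of $N$.

Fix an edge with $d_e>0$, and let $Q$ be the spectral projector onto $\hat K_e\leq d_e-1$. It commutes with the gauge transformations and with the operators $\hat K_{e'}$. Therefore $Q\Psi$ is the orthogonal projection of $\Psi$ onto $\mathcal{P}_{d'}$, where $d'$ is obtained from $d$ by lowering $d_e$ by one. As $N\to\infty$, the Gram matrix of the Wick monomials spanning $\mathcal{P}_{d'}$ tends to an invertible diagonal matrix, and their scalar products with $\Psi$ tend to zero. It follows that
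\begin{equation}
\|(\hat K_e-d_e)\Psi\|_N\leq d_e\|Q\Psi\|_N\longrightarrow0 .
\end{equation}
For $d_e=0$ one has $\hat K_e\Psi=0$. Thus (\ref{regularized}) converges on the Wick monomials to the operator
\begin{equation}
\hat\Ar(n)\,\Psi=4\pi\beta G\sum_e|n\cdot t_e|\,d_e\,\Psi ,
\label{fock}
\end{equation}
which is essentially self-adjoint on their span in $\mathcal{F}$.

A closed path crosses a leaf equally often in both directions, so $\sum_ed_e$ is even. Every even value is attained by the Wick powers of a loop which ascends with one slope and descends with another. On the solutions of the Gauss constraint, the area of a leaf therefore has the complete spectrum
\begin{equation}
\mathrm{spec}\ \hat\Ar(dz)=8\pi\beta G\,\{0,1,2,\dots\}.
\end{equation}

Finally, let $\mathcal{S}$ be any compact $C^1$ surface, and insert (\ref{fock}) into (\ref{integrated}). The factor $|n(u)\cdot t_e|$ is the Jacobian of the projection of $\mathcal{S}$ onto a leaf along $t_e$. A change of variables then gives
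\begin{equation}
\hat{\bar\Ar}(\mathcal{S})\,\Psi=4\pi\beta G\sum_ed_e\int d^2b\ \#\big(e\cap(\mathcal{S}+b)\big)\ \Psi ,
\end{equation}
where the sum now runs over all edges. In the gauge invariant area of an arbitrary surface, each intersection with a strand thus carries the same quantum $4\pi\beta G$.

\section{Discussion}

The first order calculation of \cite{Kober} has been replaced by an exact determination of the area operator on Moyal space. Noncommutativity removes the ordering ambiguity. Star gauge invariance, additivity and positivity leave only the equally spaced spectrum (\ref{leaf}), up to its normalization. Among the proposals made in the commutative theory, this selects the one linear in $j$ \cite{Krasnov}, with the even spacing suggested in \cite{BM}. The selection takes place for every $\theta\neq0$. The size of $\theta$ enters the area of bounded regions, through terms like the exponential in (\ref{disc}), which a power series in $\theta$ cannot detect.

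The same theorem forces the volume operator to vanish on the strand spaces. Thiemann's construction of the Hamiltonian constraint \cite{Thiemann} rests on commutators of holonomies with the volume. It can therefore not be carried over with a volume operator satisfying the three conditions.

The scope of these conclusions is set by the assumptions. The gauge symmetry is the star gauge symmetry, so theories with twisted symmetries \cite{Aschieri} and formal expansions based on the Seiberg--Witten map \cite{SW} are not covered. The states contain finitely many strands, along piecewise straight edges transversal to the leaves. The proof uses that $\hh$ is infinite dimensional, and it does not apply to fuzzy surfaces described by matrices of a fixed size. The scalar product of section VIII is defined by a particular regularization, and its uniqueness is not claimed. The diffeomorphism and Hamiltonian constraints have not been treated. Whether a nonzero volume exists in representations with a finite density of strands, where a whole leaf has infinite area, remains an open question.

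\end{document}
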